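\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{exam}[theorem]{Example}

\newcommand{\bk}{\mathbf{k}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ot}{\otimes}
\newcommand{\sh}{\mathbin{\sqcup\mkern-3mu\sqcup}}
\newcommand{\fraka}{\mathfrak{a}}
\newcommand{\frakb}{\mathfrak{b}}

\begin{document}

\title[Reynolds algebras from the ordinary shuffle product]{Free differential Reynolds algebras from the ordinary shuffle product}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Guo, Gustavson and Li constructed the free commutative differential Reynolds algebras, in a category of complete algebras, by a complete shuffle product. This paper gives a short proof of their theorem. If $P$ is a Reynolds operator of weight $\lambda$ that raises a complete filtration, then $P(\id-\lambda P)^{-1}$ is a Rota-Baxter operator of weight zero, whether or not the multiplication is associative. The classical shuffle formula for iterated integrals then yields both the associativity of the complete shuffle product and its universal property. It also gives an explicit isomorphism between the complete shuffle product and the ordinary one.
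\end{abstract}

\subjclass[2020]{17B38, 12H05, 16S10, 45D05}
\keywords{Reynolds algebra, Rota-Baxter algebra, Volterra operator, completion, shuffle product, free object}

\maketitle

\tableofcontents

\section{Introduction}

This paper gives a short proof of the theorem of Guo, Gustavson and Li on free commutative weighted Reynolds algebras and differential Reynolds algebras~\cite[Theorems~3.12 and~3.13]{GGL}. The proof has two ingredients:
\begin{enumerate}
\item[(i)] a change of operator that removes the weight from the Reynolds identity and makes no use of associativity;
\item[(ii)] the classical shuffle formula for iterated integrals, used twice. For the complete shuffle product itself, it shows that this product is isomorphic to the ordinary one, and hence associative. For an arbitrary target algebra, it gives the universal property.
\end{enumerate}

\subsection{Rota-Baxter operators and Reynolds operators}
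Integration by parts is expressed algebraically by a {\bf Rota-Baxter operator of weight zero}, that is, a linear operator $Q$ with
\begin{equation}\label{eq:rb}
Q(u)Q(v)=Q\big(uQ(v)+Q(u)v\big).
\end{equation}
Iterates of such an operator multiply by shuffles. This goes back to Ree~\cite{Ree} for iterated integrals. It is the basis of the construction by Guo and Keigher of free commutative Rota-Baxter algebras~\cite{GK1} and of their complete and differential versions~\cite{GK2,GK3}.

A {\bf Reynolds operator of weight $\lambda$} on a commutative algebra satisfies instead
\begin{equation}\label{eq:rey}
P(x)P(y)=P\big(xP(y)+P(x)y-\lambda P(x)P(y)\big).
\end{equation}
The case $\lambda=1$ is classical~\cite{Mil,Ro}; see~\cite{HPZZ,ZGG} for recent work with scalar weights. In~\cite{GGL} the weight is allowed to be an element of the algebra, so as to cover Volterra operators with separable kernels.

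\subsection{Free objects and the complete shuffle product}
Since $P(x)P(y)$ occurs on both sides of Eq.~\eqref{eq:rey}, expanding it produces an infinite series. The complete shuffle product of~\cite{GGL} records these series. The proof of freeness given there, which is the only earlier one known to us, meets the self-referring term three times. Associativity is proved by an induction on three tensors, with the cancellation of an auxiliary operator. Multiplicativity of the universal map is proved by a second induction, with the cancellation of another operator. The modified Leibniz rule is then checked by a computation with tensors.

Here the self-referring term is removed once, in Lemma~\ref{lem:key}. After that the proof has a single induction, the classical one for Eq.~\eqref{eq:rb}, and no triple complete shuffle product is ever expanded. The modified Leibniz rule is obtained by applying the differential operator to Eq.~\eqref{eq:rey}. The only fact about shuffles that we take as known is that the ordinary shuffle product is commutative and associative.

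The change of operator has precedents. For invertible $P$ it amounts to the relation between Reynolds operators and derivations found in~\cite{Mil}; see also~\cite[\S2.3]{GGL}. Uchino~\cite{Uc} viewed Reynolds operators as Rota-Baxter operators twisted by a cocycle. Das~\cite[\S2]{Das1} showed for Lie algebras that a substitution $P\mapsto P(\id-hP)^{-1}$ changes the twisting cocycle by a coboundary; see~\cite{Das2} for the associative setting. Lemma~\ref{lem:key} is a substitution of this kind. Our contribution is to apply it to the complete shuffle product before that product is known to be associative, and to derive the theorem from there.

\subsection{Outline of the paper}
Section~\ref{sec:op} recalls the two categories and gives the change of operator. Section~\ref{sec:free} recalls the construction of~\cite{GGL} and proves its freeness in four steps (Theorems~\ref{thm:rey} and~\ref{thm:diff}). It ends with two examples that are not needed for the proof. One concerns Volterra operators. The other shows that the continuity of the operations, which is implicit in~\cite{GGL}, cannot be left out of the definitions.

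\smallskip
\noindent
{\bf Notations.} Linear maps and tensor products are over a field $\bk$, of any characteristic. Unless stated otherwise, algebras are commutative, associative and unital. We fix an algebra $A$ and an element $\lambda\in A$, and also write $\lambda$ for the action of this element on an $A$-module.

\section{Rota-Baxter operators from weighted Reynolds operators}\label{sec:op}

\subsection{The categories}
A {\bf complete $A$-module} is an $A$-module $R$ with submodules $R=R_0\supseteq R_1\supseteq\cdots$ such that $R\to\varprojlim R/R_n$ is bijective. It carries the Hausdorff topology defined by the $R_n$, in which each $R_n$ is closed. A linear map is {\bf filtered} if it preserves the filtrations; it is then continuous. A linear operator $N$ {\bf raises the filtration} if $N(R_n)\subseteq R_{n+1}$ for all $n$. In that case $\id-N$ has the filtered inverse $\sum_{i\geq0}N^i$.

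The following notions are from~\cite[\S3.1]{GGL}.

\begin{defn}\label{de:cat}
\begin{enumerate}
\item A {\bf compatible complete operated $A$-module} is a complete $A$-module $R$ with a $\bk$-linear operator $P$ such that, for all $n\geq 0$, the closure of the $A$-span $AP(R_n)$ is $R_{n+1}$. In particular, $P$ raises the filtration.
\item A {\bf compatible weighted Reynolds algebra} over $(A,\lambda)$ is such a module with an $A$-algebra structure for which Eq.~\eqref{eq:rey} holds. The morphisms are the filtered $A$-algebra homomorphisms that commute with $P$.
\item A {\bf unit-modified differential operator} on an algebra is a linear operator $D$ with
\begin{equation}\label{eq:leib}
D(xy)=D(x)y+xD(y)-D(1)xy.
\end{equation}
\item Let $d$ be such an operator on $A$, with $d(1)=\lambda$. A {\bf compatible differential Reynolds algebra} over $(A,d)$ is a compatible weighted Reynolds algebra $R$ over $(A,\lambda)$ with a unit-modified differential operator $D$ such that $DP=\id$ and $D(a1_R)=d(a)1_R$ for $a\in A$. The morphisms must also commute with $D$.
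\end{enumerate}
\end{defn}

The operations of these complete algebras are understood to be continuous: the multiplication in each variable separately, and the operator $D$. This convention is used tacitly in~\cite{GGL}, where the homomorphism identities are verified on pure tensors and then asserted for series. Remark~\ref{rk:cont} and Example~\ref{ex:cont} show that it loses nothing and that the theorem is false without it.

\subsection{Removing the weight}
We call a compatible weighted Reynolds algebra {\bf possibly nonassociative} if associativity and commutativity are dropped from its axioms. Its multiplication is still $A$-bilinear, unital and separately continuous.

\begin{lemma}\label{lem:key}
Let $R$ be a possibly nonassociative compatible weighted Reynolds algebra over $(A,\lambda)$. Then
\[
Q=Q_R:=P(\id-\lambda P)^{-1}
\]
raises the filtration and satisfies the Rota-Baxter identity~\eqref{eq:rb}. Moreover, $P=Q(\id+\lambda Q)^{-1}$.
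\end{lemma}

\begin{proof}
Since $\lambda P$ raises the filtration, $T:=\id-\lambda P$ has a filtered inverse. So $Q$ is defined and raises the filtration. From $\id=T+\lambda P$ we get $T^{-1}=\id+\lambda Q$, and $P=QT$ gives the last assertion.

Given $u,v\in R$, write $u=T(x)$ and $v=T(y)$, so that $Q(u)=P(x)$ and $Q(v)=P(y)$. Put $w=xP(y)+P(x)y-\lambda P(x)P(y)$. Then $P(w)=P(x)P(y)$ by Eq.~\eqref{eq:rey}, and so
\[
T(w)=\big(x-\lambda P(x)\big)P(y)+P(x)\big(y-\lambda P(y)\big)=uQ(v)+Q(u)v.
\]
Now apply $Q$. The left-hand side becomes $P(w)=Q(u)Q(v)$.
\end{proof}

\section{Free commutative differential Reynolds algebras}\label{sec:free}

\subsection{The construction and its freeness}
We first recall the construction in~\cite[\S3.2]{GGL}. Let
\[
S:=\prod_{k\geq1}A^{\ot k},\qquad S_n:=\prod_{k\geq n+1}A^{\ot k},\qquad P(u):=1\ot u,
\]
with $A$ acting on the first tensor factor. Then $S$ is a complete $A$-module containing $A$, and
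\begin{equation}\label{eq:word}
a_0\ot a_1\ot\cdots\ot a_n=a_0P\big(a_1P(\cdots P(a_n)\cdots)\big).
\end{equation}
The pure tensors span a dense subspace of $S$. So an identity between continuous linear maps, or separately continuous bilinear maps, need only be checked on pure tensors.

Let $\fraka=a_1\ot\cdots\ot a_m$ and $\frakb=b_1\ot\cdots\ot b_n$ with $m,n\geq1$. A {\bf shuffle} $c_1\ot\cdots\ot c_{m+n}$ of $\fraka$ and $\frakb$ is one of the $\binom{m+n}{m}$ interleavings of their factors. For each shuffle, let $\ell$ be the position of whichever of $a_m$ and $b_n$ comes first. The {\bf complete shuffle product} is
\begin{equation}\label{eq:csh}
\fraka\sh_\lambda\frakb:=\sum_{\text{shuffles}}\ \sum_{i_1,\dots,i_\ell\geq0}(-\lambda)^{\ot i_1}\ot c_1\ot\cdots\ot(-\lambda)^{\ot i_\ell}\ot c_\ell\ot c_{\ell+1}\ot\cdots\ot c_{m+n},
\end{equation}
and the empty tensor $1_\bk$ is declared to be a unit for $\sh_\lambda$. For possibly empty $\fraka$ and $\frakb$, put
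\[
(a_0\ot\fraka)\diamond_\lambda(b_0\ot\frakb):=a_0b_0\ot(\fraka\sh_\lambda\frakb).
\]
The terms of Eq.~\eqref{eq:csh} have length at least $m+n$, and there are finitely many of each length. So $\diamond_\lambda$ extends to a continuous $A$-bilinear product on $S$, with unit $1\in A$ and with $S_m\diamond_\lambda S_n\subseteq S_{m+n}$.

Replacing $\lambda$ by $0$ gives the ordinary shuffle product $\sh_0$. It is commutative, and it is associative because either bracketing of three tensors is the sum of all their interleavings. Hence $\diamond_0$ is commutative and associative.

The freeness of $(S,\diamond_\lambda)$ is proved in the following steps.
\begin{enumerate}
\item[\bf Step 1.] Read off the Reynolds identity from Eq.~\eqref{eq:csh}.
\item[\bf Step 2.] Map $(S,\diamond_0)$ to any possibly nonassociative $R$ by iterating $Q_R$.
\item[\bf Step 3.] Observe that this map is bijective for $R=(S,\diamond_\lambda)$, and deduce the freeness.
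\item[\bf Step 4.] Add the differential operator.
\end{enumerate}

\subsubsection{{\bf Step 1.} The Reynolds identity on $S$}
This step unwinds the definitions, as is also done in~\cite[\S3.2]{GGL}.

\begin{lemma}\label{lem:S}
With the operator $P$, the module $(S,\diamond_\lambda)$ is a possibly nonassociative compatible weighted Reynolds algebra over $(A,\lambda)$. In particular, taking the weight to be $0$, the operator $P$ satisfies the Rota-Baxter identity for $\diamond_0$.
\end{lemma}

\begin{proof}
The submodule $AP(S_n)$ lies in $S_{n+1}$ and contains all pure tensors of length at least $n+2$. So its closure is $S_{n+1}$.

Write $\fraka=a_1\ot\fraka'$ and $\frakb=b_1\ot\frakb'$. Sort the terms of Eq.~\eqref{eq:csh} according to whether the first factor is $a_1$, $b_1$ or an inserted $-\lambda$. This gives
\[
\fraka\sh_\lambda\frakb=a_1\ot(\fraka'\sh_\lambda\frakb)+b_1\ot(\fraka\sh_\lambda\frakb')-\lambda\ot(\fraka\sh_\lambda\frakb).
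\]
(If $m=1$, the shuffle starting with $a_1$ has $\ell=1$, so the first group is the single term $a_1\ot\frakb$. The case $n=1$ is symmetric.) The right-hand side is
\[
\fraka\diamond_\lambda P(\frakb)+P(\fraka)\diamond_\lambda\frakb-\lambda P(\fraka)\diamond_\lambda P(\frakb).
\]
Since $P(\fraka\sh_\lambda\frakb)=P(\fraka)\diamond_\lambda P(\frakb)$, applying $P$ gives Eq.~\eqref{eq:rey}.
\end{proof}

\subsubsection{{\bf Step 2.} Iterated integrals}
Next is the classical shuffle formula~\cite{GK1,Ree}. We include its proof to show that it needs no associativity in the target.

\begin{prop}\label{pp:E}
Let $R$ and $Q$ be as in Lemma~\ref{lem:key}. The formula
\[
E_R(a_0\ot a_1\ot\cdots\ot a_n):=a_0Q\big(a_1Q(\cdots Q(a_n1_R)\cdots)\big)
\]
defines a filtered $A$-linear map $E=E_R:S\to R$ such that
\[
E(1)=1_R,\qquad EP=QE,\qquad E(u\diamond_0v)=E(u)E(v),\quad u,v\in S.
\]
\end{prop}

\begin{proof}
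Since $Q$ raises the filtration, $E$ sends $A^{\ot(n+1)}$ into $R_n$. So it extends termwise to a filtered $A$-linear map on $S$, and the first two identities hold by definition.

We prove the third for pure tensors, by induction on the sum of their lengths. By $A$-bilinearity we may assume that both have first factor $1$. If $u=1$ or $v=1$, there is nothing to prove. Otherwise $u=P(x)$ and $v=P(y)$ for shorter pure tensors $x$ and $y$. Then Lemma~\ref{lem:S}, the induction hypothesis and Lemma~\ref{lem:key} give in turn
\begin{align*}
E(u\diamond_0v)&=QE\big(x\diamond_0P(y)+P(x)\diamond_0y\big)\\
&=Q\big(E(x)\,Q(E(y))+Q(E(x))\,E(y)\big)\\
&=Q(E(x))\,Q(E(y))=E(u)E(v).\qedhere
\end{align*}
\end{proof}

\subsubsection{{\bf Step 3.} $S$ as the free compatible weighted Reynolds algebra}

\begin{theorem}\label{thm:rey}
The map $\Theta:(S,\diamond_0)\to(S,\diamond_\lambda)$ given by
\begin{equation}\label{eq:theta}
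\Theta(a_0\ot\cdots\ot a_n)=\sum_{i_1,\dots,i_n\geq0}a_0\ot\lambda^{\ot i_1}\ot a_1\ot\cdots\ot\lambda^{\ot i_n}\ot a_n
\end{equation}
is an isomorphism of filtered $A$-algebras. Furthermore, $(S,\diamond_\lambda,P)$ is the free compatible weighted Reynolds algebra over $(A,\lambda)$: it is such an algebra, and it has exactly one morphism to every such algebra $R$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:S}, Proposition~\ref{pp:E} applies to $(S,\diamond_\lambda)$. Here $\lambda P(u)=\lambda\ot u$, so $Q_S(u)=\sum_{i\geq0}1\ot\lambda^{\ot i}\ot u$ and $E_S=\Theta$. By Eq.~\eqref{eq:theta}, $\id-\Theta$ raises the filtration, so $\Theta$ has a filtered inverse. Since $\Theta$ carries $\diamond_0$ to $\diamond_\lambda$, the latter product is commutative and associative. Thus $(S,\diamond_\lambda,P)$ belongs to the category.

Given $R$, put
\[
f:=E_R\,\Theta^{-1}:(S,\diamond_\lambda)\to R.
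\]
This is a filtered $A$-algebra homomorphism. From $\Theta P=Q_S\Theta$ and $E_RP=Q_RE_R$ we get $fQ_S=Q_Rf$. As $f$ commutes with $\lambda$, and $P=Q(\id+\lambda Q)^{-1}$ in both algebras, $f$ commutes with $P$. So $f$ is a morphism. Any morphism is determined on pure tensors by Eq.~\eqref{eq:word}, and then on $S$ by continuity.
\end{proof}

\subsubsection{{\bf Step 4.} $S$ as the free compatible differential Reynolds algebra}
Let $d$ be a unit-modified differential operator on $A$ with $d(1)=\lambda$. By Eq.~\eqref{eq:leib}, $\partial:=d-\lambda$ is a derivation of $A$. The operator $D$ on $S$ defined in~\cite{GGL} is
\begin{equation}\label{eq:D}
D(a)=d(a),\qquad D\big(aP(u)\big)=\partial(a)P(u)+au,
\end{equation}
for $a\in A$ and pure tensors $u$, extended termwise. It maps $S_{n+1}$ into $S_n$. So it is continuous, and Eq.~\eqref{eq:D} holds for all $u\in S$.

\begin{theorem}\label{thm:diff}
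The algebra $(S,\diamond_\lambda,D,P)$ is the free compatible differential Reynolds algebra over $(A,d)$: it is such an algebra, and it has exactly one morphism to every such algebra $R$.
\end{theorem}

\begin{proof}
We write $\diamond_\lambda$ as juxtaposition. By Eq.~\eqref{eq:D}, $D$ extends $d$, $DP=\id$, and
\[
D(aX)=\partial(a)X+aD(X),\qquad a\in A,\ X\in B:=\{1\}\cup P(S).
\]
The set $B$ is closed under multiplication by Eq.~\eqref{eq:rey}. Eq.~\eqref{eq:leib} holds for $X,Y\in B$: this is trivial if one of them is $1$, and otherwise it is the result of applying $D$ to Eq.~\eqref{eq:rey}. Hence, for $a,b\in A$,
\begin{align*}
D(aX\,bY)&=\partial(ab)XY+ab\big(D(X)Y+XD(Y)-\lambda XY\big)\\
&=D(aX)\,bY+aX\,D(bY)-\lambda\,aX\,bY.
\end{align*}
Every pure tensor has the form $aX$, so Eq.~\eqref{eq:leib} holds on $S$.

Given $R$, let $f:S\to R$ be the unique morphism of Theorem~\ref{thm:rey}. The axioms of $R$ give $D_R(a1_R)=d(a)1_R$ and $D_R(aP_R(r))=\partial(a)P_R(r)+ar$ for $r\in R$. Comparing with Eq.~\eqref{eq:D}, we see that $fD=D_Rf$ on pure tensors, and hence on $S$.
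\end{proof}

\subsection{Examples}
The proof is now complete. The first example shows what the change of operator does to a Volterra operator: it restricts the kernel to the diagonal.

\begin{exam}
Let $R=\RR[[x]]$ and $R_n=x^nR$. For $K(x,t)=k(x)h(t)$ with $k,h\in R$ invertible, put
\[
P_K(u)=k\int_0^xh(t)u(t)\,dt,\qquad D_K(u)=\frac1h\Big(\frac uk\Big)'=\lambda u+\frac{u'}{kh},\qquad\lambda=D_K(1).
\]
The last expression for $D_K(u)$ gives Eq.~\eqref{eq:leib}. The operator $P_K$ maps $R_n$ bijectively onto $R_{n+1}$ with inverse $D_K$, and applying $P_K$ to Eq.~\eqref{eq:leib} for the pair $P_K(u),P_K(v)$ gives Eq.~\eqref{eq:rey}. So $R$ is a compatible differential Reynolds algebra over any $D_K$-stable subalgebra $A$.

From $(D_K-\lambda)P_K=\id-\lambda P_K$ we get $(D_K-\lambda)Q=\id$. Since $Q(u)$ has no constant term,
\[
Q(u)=\int_0^xK(t,t)u(t)\,dt.
\]
If $\lambda$ is constant, we can take $A=\RR$. Then $E_R(1^{\ot(n+1)})=q^n/n!$, where $q=\int_0^xK(t,t)\,dt$ has order exactly one. So $E_R$ and $f=E_R\Theta^{-1}$ are isomorphisms, and $R$ is the free object. This recovers~\cite[Proposition~3.14]{GGL}.
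\end{exam}

We finally return to the continuity convention stated after Definition~\ref{de:cat}.

\begin{remark}\label{rk:cont}
Suppose that $R$ satisfies all the axioms except for this convention. The map $E_R$ is still defined. Our proofs use the convention only to know that $(u,v)\mapsto E_R(u)E_R(v)$ is separately continuous and that $D_RE_R$ is continuous. These conditions are also necessary for a morphism $f:S\to R$ to exist. Indeed, $f$ then commutes with $Q$, so $E_R=f\Theta$, which gives $E_R(u)E_R(v)=E_R(u\diamond_0v)$ and $D_RE_R=fD\Theta$. Thus the proofs apply to every target for which the conclusion is true.
\end{remark}

\begin{exam}\label{ex:cont}
Without the convention, there are targets that receive no morphism from $S$. Let $A=\bk(t)$, with any unit-modified differential operator $d$, and let $z=\sum_{n\geq1}t^nP^n(1)\in S_1$. The submodule $AP(S)$ is the algebraic tensor product $A\ot S$. Since the $t^n$ span an infinite-dimensional space, $z\notin A\oplus AP(S)$. So there is a decomposition of $A$-vector spaces
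\[
S=A\oplus AP(S)\oplus Az\oplus C.
\]
Starting from $\eta_0=0$, define $A$-linear operators $\eta_{n+1}$ on $S$ by
\[
\eta_{n+1}(A\oplus C)=0,\qquad\eta_{n+1}(z)=1,\qquad\eta_{n+1}(aP(u))=aP(\eta_n(u)).
\]
Inductively, $\eta_{n+1}-\eta_n$ has image in $S_n$. So the $\eta_n$ converge pointwise to an $A$-linear operator $\eta$ with $\eta(A\oplus C)=0$, $\eta(z)=1$ and $\eta P=P\eta$. From $\eta(S)\subseteq A+AP(\eta(S))$ we get $\eta^2(S)\subseteq AP(\eta^2(S))$, whence $\eta^2(S)\subseteq\bigcap_nS_n=0$. Thus $\gamma:=\id+\eta$ is an $A$-linear bijection that fixes $1$ and commutes with $P$.

Let $R$ be $(S,\diamond_\lambda,D,P)$ with the new filtration $R_n=\gamma(S_n)$. Through $\gamma$, it is a compatible complete operated $A$-module, and the algebraic axioms are unchanged. A morphism $S\to R$ would agree with $\gamma$ on pure tensors by Eq.~\eqref{eq:word}, and hence everywhere, since both maps are filtered. But $\gamma$ sends the invertible element $z-1$ to $z$, which lies in the proper ideal $S_1$. So $\gamma$ is not an algebra homomorphism.
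\end{exam}

\end{document}
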